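\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\bind}{\beta_{\mathrm{ind}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Truthful Mechanisms with Many Investors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders often invest before a mechanism is run, without knowing how the investment will turn out. Under the VCG mechanism, some equilibrium of the resulting investment game is socially optimal, but VCG is often intractable. Akbarpour, Kominers, Li, Li and Milgrom (2023) showed that fast approximation mechanisms can do almost as well when a \emph{single} bidder invests: in knapsack auctions, they secure a $1-\varepsilon$ fraction of the optimal welfare net of investment costs. We show that this does not extend to \emph{several} investors, even if the designer may select the best mixed Nash equilibrium.

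Our main result is a Roberts-type theorem for every environment in which some bidder can compete with each of the others. A truthful mechanism that guarantees \emph{any} positive fraction of the optimal net welfare must admit a weighted potential. If the mechanism is deterministic and each bidder is either served or not, it must be an affine maximizer up to tie-breaking. We derive two computational consequences, both valid for randomized mechanisms. For knapsack auctions with $n$ bidders, a guarantee of $\Omega(n^{-1/2})$ is achievable in polynomial time, while $n^{-1/6+\delta}$ is not unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. For combinatorial auctions with submodular bidders, the best guarantee with polynomial communication is exactly $1/n$, and it is attained by selling all items as one bundle.
\end{abstract}

\section{Introduction}
Suppose that a seller has to divide a scarce resource among several firms. She announces a truthful mechanism, and each firm then decides how much to invest. An investment changes the firm's value for the resource, but its result is uncertain and its cost is sunk before the bidding starts. The seller cares about the \emph{net welfare}, which is the value of the final allocation minus the cost of all investments.

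Spectrum auctions are a typical example. Carriers develop equipment and services before they know which licenses they will win. The return on one carrier's project depends on the projects of its rivals, since these determine the prices it will face. The mechanism therefore induces a game among the investors.

The Vickrey--Clarke--Groves (VCG) mechanism handles this game well. It gives each bidder her marginal contribution to welfare, so an optimal profile of investments is a Nash equilibrium \citep{rogerson,bv}. However, VCG needs an exactly optimal allocation, and finding one is often NP-hard. \citet{akllm} asked what remains when an approximation algorithm is used instead. For a single investor, they characterized the algorithms that keep their approximation ratio, and they constructed a fully polynomial-time approximation scheme (FPTAS) of this kind for the knapsack problem.

In most applications, more than one firm invests. To our knowledge, it has been open whether a comparable guarantee is possible when several bidders make risky investments. One cannot ask that \emph{every} equilibrium be good, since this fails even for VCG. For example, let two bidders compete for one item, and let each be able to raise her value from $0$ to $2$, at cost $2-\varepsilon$ for the first and at cost $1$ for the second. It is an equilibrium for only the first to invest. We therefore ask only for the approximate version of what VCG provides: \emph{some} equilibrium should reach a given fraction of the optimal net welfare. We call the largest such fraction the \emph{investment guarantee} of the mechanism, and we study three questions.
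\begin{enumerate}
\item Which truthful mechanisms have a positive investment guarantee?
\item Does the knapsack problem have a polynomial-time mechanism with a guarantee close to $1$, or at least a constant guarantee?
\item What guarantee can be achieved in combinatorial auctions?
\end{enumerate}

\subsection{Our Results}
We consider environments with a \emph{hub}, which is a bidder who can compete with each of the others. Single-item auctions and combinatorial auctions have a hub. So does every knapsack instance in which some bidder needs the whole capacity.

For the first question, we show that a mechanism with a positive guarantee must admit a \emph{weighted potential} (Theorem~\ref{thm:potential}). This holds for randomized mechanisms, and it holds even if the bidders' risks are independent. For deterministic mechanisms in which each bidder is either served or not, it follows that the mechanism is an affine maximizer, up to tie-breaking, that serves a lone bidder for free (Corollary~\ref{cor:affine}). Conversely, every such affine maximizer has a positive guarantee (Proposition~\ref{prop:converse}). Without investments, every monotone rule can be made truthful in these environments. With several investors, only weighted versions of VCG over a fixed range remain useful in the worst case. For instance, rounding the bids of a second-price auction to powers of $1+\varepsilon$ reduces its guarantee from $1$ to $0$.

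The answer to the second question is negative. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial-time truthful knapsack mechanism has guarantee $n^{-1/6+\delta}$, for any $\delta>0$ (Theorem~\ref{thm:knapsack}). A simple mechanism has guarantee $1/(2\sqrt n+1)$ (Proposition~\ref{prop:sqrt}). The best guarantee is thus $n^{-\Theta(1)}$, compared with $1-\varepsilon$ for one investor. We do not determine the exact exponent.

For the third question, we give an exact answer for submodular bidders. A second-price auction for the grand bundle has guarantee $1/n$, and any improvement requires exponential communication (Theorem~\ref{thm:ca}).

Both lower bounds apply to mechanisms that are truthful in expectation. For deterministic mechanisms, they hold even when risks are independent.

\subsection{Related Work}
\paragraph{Investments under efficient mechanisms.}
\citet{rogerson} and \citet{bv} show that VCG gives efficient incentives to invest and to acquire information, and \citet{stegeman} studies the special case of participation costs. \citet{hkk} prove a converse for exact efficiency, together with additive error bounds on a bidder's investment incentives. Net welfare is a potential for the investment game under VCG, and \citet{bu} maximize such a potential to obtain equilibria of second-price auctions with sunk investments and private types. We use this argument in Proposition~\ref{prop:converse}. Our main theorem shows that a potential is also necessary.

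\paragraph{Investments under approximation mechanisms.}
The closest work is \citet{akllm}, whose model we extend from one investor to many. They show that a monotone algorithm keeps its approximation ratio if it \emph{excludes confirming negative externalities}, and they modify the FPTAS of \citet{bkv} to have this property. An earlier version of that work \citep{aklm}, in which investments are riskless, also treats several investors and obtains a good equilibrium for non-bossy algorithms. The rounded second-price auction is non-bossy, so that conclusion fails under risk. \citet{lzz} extend the single-investor guarantee to an investor who learns.

\paragraph{Affine maximizers and potentials.}
\citet{roberts} proves that deterministic truthful mechanisms with at least three outcomes in their range are affine maximizers when valuations are unrestricted. \citet{jmm} relate this theorem to potentials on the set of outcomes. Roberts' theorem fails in single-parameter domains, and our characterization draws its strength from the richness of the investments instead. We use the cycle criterion for potentials of \citet{ms}. That small distortions can accumulate along a long improvement path was observed by \citet{bbm}. We need a stronger conclusion, which covers all mixed equilibria.

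\paragraph{Lower bounds for VCG-based mechanisms.}
A standard approach is to find a subproblem that the mechanism solves exactly, and to embed a hard problem in it, possibly with advice \citep{dn,pss,buchfuhrer}. We follow this approach. In our setting the subproblem comes from the investment guarantee. It could not come from the approximation ratio, since the knapsack problem has a truthful FPTAS.

\subsection{Structure of This Paper}
Sect.~\ref{sec:prelim} defines the model. Sect.~\ref{sec:char} proves the characterization and its converse. Sect.~\ref{sec:exact} shows that a mechanism with a good guarantee solves the allocation problem exactly for a large set of bidders. We apply this to knapsack auctions in Sect.~\ref{sec:knapsack} and to combinatorial auctions in Sect.~\ref{sec:ca}. Sect.~\ref{sec:conclusion} lists open questions, and the appendix contains two deferred proofs.

\section{Preliminaries}
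\label{sec:prelim}
We write $[k]=\{1,\ldots,k\}$. Table~\ref{tab:notation} collects the main notation.

\paragraph{Bidders.}
There are $n\ge2$ bidders and a finite set $O$ of outcomes. Bidder $i$ has a valuation $v_i:O\to\R_{\ge0}$ from a domain $V_i$ that is closed under multiplication by nonnegative scalars. Let
\[
\|v_i\|=\max_{o\in O}v_i(o)\qquad\text{and}\qquad W^*(v)=\max_{o\in O}\sum_i v_i(o).
\]
A profile $v$ is \emph{conflict-free} if $W^*(v)=\sum_i\|v_i\|$. For $S\subseteq[n]$, the profile $v_S$ is obtained by replacing the valuations outside $S$ with $0$. For $\lambda\in\R_{\ge0}^n$, we write $\lambda\circ v=(\lambda_iv_i)_i$.

In a \emph{binary environment}, an outcome is a feasible set of served bidders, and a valuation is a number $v_i\ge0$ that bidder $i$ receives if she is served. In a \emph{knapsack auction}, each bidder has a public size in $(0,B]$, and a set is feasible if its total size is at most the capacity $B$. In a \emph{submodular combinatorial auction}, an outcome is an allocation of $m$ items, and $V_i$ consists of the monotone submodular functions of bidder $i$'s bundle that vanish on the empty set.

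\begin{assumption}\label{as:hub}
There is a bidder $z$, called the \emph{hub}, and a number $\zeta>0$ with the following property. For each $i\ne z$, there are $e_i\in V_i$ and $e_i'\in V_z$ with $\|e_i\|=\|e_i'\|=1$ and $e_i(o)+e_i'(o)\le2-\zeta$ for all $o\in O$.
\end{assumption}

We call the other bidders \emph{leaves}. The assumption holds with $\zeta=1$ in combinatorial auctions, where any two bidders may want the same item, and in knapsack auctions with a bidder of size $B$.

\paragraph{Mechanisms.}
A mechanism $\M=(x,p)$ maps a profile $v$ to a distribution $x(v)$ over $O$ and to expected payments $p_i(v)$. We write $v_i(x(v))$ for the expected value, and $u_i(v)=v_i(x(v))-p_i(v)$. All mechanisms in this paper are \emph{truthful}: no misreport increases a bidder's expected utility, whatever the others report. A mechanism is \emph{deterministic} if every $x(v)$ is a single outcome.

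Adding a function of $v_{-i}$ to $p_i$ affects neither incentives nor welfare, so we normalize $p_i(0,v_{-i})=0$. Truthfulness then gives $p_i\ge0$ and $u_i\ge0$. We define the \emph{loss} of bidder $i$ as
\[
\ell_i(v)=\|v_i\|-u_i(v).
\]
We will use three facts. The first restates $p_i,u_i\ge0$. The other two hold because $u_i$ is a maximum, over reports, of increasing affine functions of $v_i$.
\begin{itemize}
\item[(T1)] $\|v_i\|-v_i(x(v))\le\ell_i(v)\le\|v_i\|$.
\item[(T2)] The function $s\mapsto\ell_i(sv_i,v_{-i})$ is concave on $[0,\infty)$.
\item[(T3)] If $v_i\ge v_i'$ pointwise, then $u_i(v_i,v_{-i})\ge u_i(v_i',v_{-i})$.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{c|l||c|l}
\toprule
$z$ & Hub & $F_i$ & Stand-alone value of an investment\\
$\|v_i\|$ & Value of bidder $i$'s best outcome & $\beta,\ \bind$ & Investment guarantees\\
$u_i$ & Utility in the mechanism & $\Phi,\ \alpha_i$ & Potential and its weights\\
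$\ell_i$ & Loss $\|v_i\|-u_i$ & $\Delta$ & Deficit $\sum_i\alpha_i\|v_i\|-\Phi$\\
\bottomrule
\end{tabular}
\caption{Main notation}
\label{tab:notation}
\end{table}

\subsection{Investment, Welfare, and Equilibrium}
An \emph{investment game} has a finite probability space of states. An \emph{investment} of bidder $i$ consists of a cost $c_i\ge0$ and a map from states to $V_i$. Each bidder has a finite menu of investments, at least one of which has cost $0$. The \emph{null} investment has cost $0$ and valuation $0$ in every state.

The bidders choose their investments simultaneously. The state is then drawn, and $\M$ is run on the realized valuations. Bidder $i$'s payoff is $\E[u_i(v)]-c_i$. The game has \emph{independent risks} if the state space is a product of $n$ probability spaces and bidder $i$'s valuations depend only on the $i$-th factor.

The net welfare of a mixed strategy profile is $\SW=\E[\sum_i(v_i(x(v))-c_i)]$. The benchmark $\OPT$ is the maximum of $\E[W^*(v)]-\sum_ic_i$ over all profiles of investments.

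\begin{definition}
The \emph{investment guarantee} $\beta(\M)$ is the largest $\beta\in[0,1]$ such that every investment game has a mixed Nash equilibrium with $\SW\ge\beta\cdot\OPT$. The guarantee $\bind(\M)\ge\beta(\M)$ is defined in the same way for games with independent risks.
\end{definition}

We call $F_i=\E\|v_i\|-c_i$ the \emph{stand-alone value} of an investment. A bidder's payoff is her stand-alone value minus her expected loss, and every mixed profile satisfies
\begin{equation}\label{eq:standalone}
\SW\le\sum_i\E[F_i].
\end{equation}

\section{Mechanisms with a Positive Guarantee}
\label{sec:char}
This section has four parts.
\begin{enumerate}
\item A positive guarantee bounds the losses from above and from below (Lemmas~\ref{lem:loss} and~\ref{lem:duel}).
\item Without a potential, there is a cycle of unilateral changes along which the hub gains and all other bidders break even (Lemma~\ref{lem:cycle}).
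\item Such a cycle yields games in which all equilibria are bad (Lemmas~\ref{lem:realize} and~\ref{lem:key}).
\item Conversely, suitable affine maximizers have good equilibria (Proposition~\ref{prop:converse}).
\end{enumerate}

\begin{definition}
A function $\Phi$ on valuation profiles is a \emph{potential} for $\M$ with \emph{weights} $\alpha_1,\ldots,\alpha_n>0$ if $\Phi(0)=0$ and
$\Phi(v)-\Phi(0,v_{-i})=\alpha_iu_i(v)$ for all $i$ and $v$.
\end{definition}

An \emph{affine maximizer} has weights $\alpha_i>0$, a range $\mathcal R\subseteq O$, and offsets $(\kappa_o)_{o\in\mathcal R}$ whose maximum is $0$. It selects an outcome that attains
\begin{equation}\label{eq:affine}
\Phi(v)=\max_{o\in\mathcal R}\Big(\sum_i\alpha_iv_i(o)+\kappa_o\Big).
\end{equation}
With weighted VCG payments, it is truthful and has $\Phi$ as a potential.

\begin{theorem}[Necessity of a Potential]\label{thm:potential}
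Suppose that Assumption~\ref{as:hub} holds and $\bind(\M)\ge\beta>0$. Then $\M$ has a potential whose weights lie in $[\beta\zeta^2/32,\ 32/(\beta\zeta^2)]$.
\end{theorem}

\begin{corollary}[Deterministic Mechanisms]\label{cor:affine}
Suppose in addition that the environment is binary and $\M$ is deterministic. Then $\M$ agrees with an affine maximizer outside a finite union of hyperplanes. Moreover, every bidder belongs to a set of offset $0$ in its range.
\end{corollary}

The corollary is proved in Appendix~\ref{app:affine}. Before proving the theorem, we illustrate it.

\paragraph{An example.}
Sell one item to one of two bidders. Round the bids down to powers of $2$, let the larger rounded bid win, break ties in favor of bidder $1$, and charge the winner her threshold bid. Consider the profiles
\[
(2,0)\to(3,0)\to(3,4)\to(2,4)\to(2,0).
\]
Bidder $1$ gains $1$ from her first move and loses nothing from her second. Bidder $2$ has utility $0$ throughout. A potential would have to increase along this closed path, so none exists. A similar cycle exists for powers of $1+\varepsilon$. That auction has guarantee $1/(1+\varepsilon)$ for one investor \citep{akllm}, and guarantee $0$ for two.

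\paragraph{Why a cycle is harmful.}
Arrange each bidder's investments in a long sequence of stages that runs through the cycle many times. In each round, the hub is willing to give up as much stand-alone value as she gains from the cycle. We add rare, very high values that collide whenever the bidders are at distant stages. Then the bidders can only advance together, and the hub cannot return to the start on her own. By the last stage, she has given up almost all of her stand-alone value.

\subsection{Bounds on the Losses}
Until the end of the proof of Theorem~\ref{thm:potential}, we assume its hypotheses.

\begin{lemma}\label{lem:loss}
For all $i$ and $v$, we have $\ell_i(v)\le\beta^{-1}\sum_{j\ne i}\|v_j\|$. In particular, a lone bidder has no loss.
\end{lemma}
\begin{proof}
Give each $j\ne i$ a single investment, with valuation $v_j$ and cost $0$. Let bidder $i$ choose between the null investment and the valuation $v_i$ at cost $u_i(v)+\eta$, where $\eta>0$. She chooses the null investment, so $\SW\le\sum_{j\ne i}\|v_j\|$. On the other hand, $\OPT\ge\ell_i(v)-\eta$. Let $\eta\to0$.
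\end{proof}

Set $\Lambda=4/(\beta\zeta)>1$ and $\xi=\zeta/8$. For a leaf $i$ and a scale $t>0$, let $G_i(t)$ be the uniform lottery on $\{te_i,\Lambda te_i\}$, and let $G_i'(t)$ be the uniform lottery on $\{te_i',\Lambda te_i'\}$.

\begin{lemma}\label{lem:duel}
Draw $v_i\sim G_i(t)$ and $v_z\sim G_i'(t)$ independently, and fix valuations for the other bidders whose norms sum to at most $t$. Then $\E[\ell_i]$ and $\E[\ell_z]$ both lie in $[\xi t,\Lambda t]$.
\end{lemma}
\begin{proof}
The upper bound follows from (T1). With probability $1/4$, we have $v_i=te_i$ and $v_z=\Lambda te_i'$. In this case, (T1) and Assumption~\ref{as:hub} give $\ell_i/t+\ell_z/(\Lambda t)\ge\zeta$. Lemma~\ref{lem:loss} gives $\ell_z\le2t/\beta=\zeta\Lambda t/2$. Hence $\ell_i\ge\zeta t/2$. The argument for the hub is symmetric.
\end{proof}

Let $A_i^0$ and $A_i^{\prime0}$ be the expected losses of $i$ and $z$ in Lemma~\ref{lem:duel} when $t=1$ and the other valuations are $0$. We fix the weights
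\[
\alpha_z=1,\qquad\alpha_i=A_i^{\prime0}/A_i^0\quad(i\ne z).
\]
They lie in $[\xi/\Lambda,\Lambda/\xi]$, which is the interval in Theorem~\ref{thm:potential}.

\subsection{A Cycle That Benefits Only the Hub}
A \emph{lottery profile} $D=(D_1,\ldots,D_n)$ consists of independent, finitely supported distributions of valuations. We extend $u_i$ and $\ell_i$ to lottery profiles by taking expectations. A \emph{cycle} is a sequence $D^0,D^1,\ldots,D^\rho=D^0$ in which step $r$, from $D^{r-1}$ to $D^r$, changes the lottery of only one bidder, called its \emph{mover}. The \emph{gain} of bidder $i$ is
\[
\gamma_i=\sum_{r:\ i\text{ moves}}\big(u_i(D^r)-u_i(D^{r-1})\big)
=\sum_{r:\ i\text{ moves}}\big(\ell_i(D^{r-1})-\ell_i(D^r)\big).
\]
The two sums agree because the changes of $\E\|v_i\|$ cancel around the cycle.

\begin{lemma}\label{lem:cycle}
If $\M$ has no potential with the weights $\alpha$, then there is a cycle with $\gamma_z>0$ and $\gamma_i=0$ for every leaf $i$.
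\end{lemma}
\begin{proof}
Take a path of unilateral changes from the zero profile to a profile $v$, and add up the movers' changes in utility, weighted by $\alpha$. If this sum never depended on the path, it would define a potential. So two paths to some $v$ give different sums. Following one and returning along the other gives a cycle that starts at $0$ and has $\sum_i\alpha_i\gamma_i>0$.

Now fix a leaf $i$ and $\theta\in[0,1]$, and consider four steps starting at $0$. Bidder $i$ moves to the lottery that equals $G_i(1)$ with probability $\theta$ and $0$ otherwise. The hub moves to $G_i'(1)$. Bidder $i$ returns to $0$, and then the hub returns to $0$. Since a lone bidder has no loss, the gains are $\theta A_i^0$ for $i$ and $-\theta A_i^{\prime0}$ for the hub. Their weighted sum is $0$.

By appending such cycles or their reverses to the first cycle, we can make the gain of every leaf equal to $0$. This does not change $\sum_i\alpha_i\gamma_i$, so the hub's gain is positive.
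\end{proof}

\subsection{Equilibrium Analysis}
Fix a cycle as in Lemma~\ref{lem:cycle}, and extend $D^r$ periodically to all $r\ge0$. Let $c_0$ be the largest norm of a valuation that occurs in it. We define, in this order,
\[
C=1+(2\rho+1)c_0,\qquad R=2+\sqrt{2C/\xi},\qquad w=\lceil6R\rceil,
\]
\[
s=\frac{\gamma_z}{\rho w},\qquad d_0=\max\{R,42C/s\},\qquad H=C+\Lambda d_0^2+1.
\]
Let $L$ be a large integer and $K=L\rho w$. None of the constants displayed above depends on $L$.

\paragraph{Stages.}
Each bidder chooses either the null investment or a \emph{stage} $k\in\{0,\ldots,K\}$. The \emph{base lottery} of bidder $i$ is $D_i^{\lfloor k/w\rfloor}$ at stage $k$, and it is $0$ under the null investment. We prescribe the stand-alone values by $F_i(K)=H$ and
\begin{equation}\label{eq:F}
F_i(k+1)-F_i(k)=\frac1K+
\begin{cases}
\ell_i(D^r)-\ell_i(D^{r-1})&\text{if $k+1=rw$ and $i$ is the mover of step $r$,}\\
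0&\text{otherwise.}
\end{cases}
\end{equation}
Over any $\rho w$ consecutive values of $k$, the second term sums to $-\gamma_i$. Over a shorter interval, its sum is at most $\rho c_0$ in absolute value. Also $|\gamma_i|\le\rho c_0$. Therefore, for every $\ell\in[0,c_0]$,
\begin{equation}\label{eq:linear}
\big|F_z(k)-\ell-H-s(K-k)\big|\le C
\qquad\text{and}\qquad
\big|F_i(k)-\ell-H\big|\le C\quad(i\ne z).
\end{equation}

\paragraph{Penalties.}
For a pure profile $\ba$, let $D(\ba)$ be the profile of base lotteries, so that $\ell_i(D(\ba))\in[0,c_0]$. If the hub is at stage $k_z$ and leaf $i$ is at stage $k_i$, let
\[
\varphi_i(\ba)=(k_z-k_i)(k_z-k_i-1)=\big(k_z-k_i-\tfrac12\big)^2-\tfrac14\ \ge0.
\]
If either of them chooses the null investment, let $\varphi_i(\ba)=0$. A \emph{stage game} is a game in which the null investment pays $0$, and a stage pays
\begin{align*}
&F_i(k_i)-\ell_i(D(\ba))-A_i(\ba)\varphi_i(\ba)&&\text{to a leaf $i$,}\\
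&F_z(k_z)-\ell_z(D(\ba))-\textstyle\sum_{i\ne z}A_i'(\ba)\varphi_i(\ba)&&\text{to the hub.}
\end{align*}
Here $A_i(\ba),A_i'(\ba)\in[\xi,\Lambda]$ may depend only on the choices of the bidders other than $i$ and $z$. We call the last term of each payoff the \emph{penalty}.

\begin{lemma}\label{lem:realize}
There is a sequence of investment games with independent risks whose payoffs converge to those of a stage game. In each of them, bidder $i$'s menu consists of the null investment and, for each stage $k$, one investment with stand-alone value $F_i(k)$.
\end{lemma}

The proof, in Appendix~\ref{app:realize}, produces each penalty from the lotteries of Lemma~\ref{lem:duel} at a scale of its own. The next lemma is the main step. It has to rule out good mixed equilibria, including those in which some bidders do not invest.

\begin{lemma}[Key Lemma]\label{lem:key}
There is a constant $C^*$, independent of $L$, such that every mixed Nash equilibrium of every stage game satisfies $\sum_i\E[F_i]\le C^*$.
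\end{lemma}
\begin{proof}
Fix an equilibrium, and let $\bar A_i,\bar A_i'\in[\xi,\Lambda]$ be the expectations of $A_i(\ba)$ and $A_i'(\ba)$. The bidders randomize independently, so we may replace the coefficients by these constants when computing the payoff of any unilateral choice.

It suffices to show that the hub's payoff is at most $H$. Indeed, each leaf has $\E[F_i]\le H+C$ and a nonnegative payoff, so $\E[\varphi_i]\le(H+C)/\xi$. It then follows that $\E[F_z]\le H+c_0+n\Lambda(H+C)/\xi$.

If the hub chooses the null investment with positive probability, her payoff is $0$. So assume that she does not. Let $\mu$ and $\mathrm{Var}$ be the mean and the variance of her stage. We say that a bidder \emph{uses} a stage if she chooses it with positive probability.

\medskip\noindent\emph{Step 1: the leaves stay close to $\mu$.}
The expected penalty of leaf $i$ at stage $k$ is
\begin{equation}\label{eq:leaf}
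\bar A_i\Big(\big(k+\tfrac12-\mu\big)^2+\mathrm{Var}-\tfrac14\Big).
\end{equation}
At $k=\lfloor\mu\rfloor$, the square is at most $1/4$. By \eqref{eq:linear}, the rest of her payoff varies by at most $2C$ across stages. Hence every stage $k$ that she uses satisfies $(k+\frac12-\mu)^2\le\frac14+2C/\xi\le R^2$.

\medskip\noindent\emph{Step 2: the hub uses a bounded interval of stages.}
Let $b=\sum_{i\ne z}\bar A_i'\Pr[i\text{ chooses a stage}]$. The hub's expected penalty at stage $k$ is $b(k-\nu)^2$ plus a constant, where $\nu$ is a weighted average of the numbers $k_i+\frac12$ over the stages that the leaves use. If $b=0$, take $\nu=\mu$. Step 1 gives $|\nu-\mu|\le R$. By \eqref{eq:linear}, the hub's payoff at stage $k$ is within $C$ of a constant plus
\[
\psi(k)=-sk-b(k-\nu)^2.
\]
Let $k^-$ and $k^+$ be the smallest and largest stages that she uses, and let $d=k^+-k^-$. Both are best responses, so $\psi(k)\le\min\{\psi(k^-),\psi(k^+)\}+2C$ for every stage $k$.

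If $d\ge2$, then at $k=\lfloor(k^-+k^+)/2\rfloor$ the function $\psi$ exceeds its chord over $[k^-,k^+]$ by $b(k-k^-)(k^+-k)\ge bd^2/5$. Thus
\begin{equation}\label{eq:spread}
d\ge2\quad\Longrightarrow\quad bd^2\le10C.
\end{equation}
If $d\ge R$, then $|k^--\nu|\le d+R\le2d$, and so
\[
2C\ \ge\ \psi(k^-)-\psi(k^+)\ \ge\ sd-4bd^2\ \ge\ sd-40C.
\]
In all cases, $d\le d_0$.

\medskip\noindent\emph{Step 3: all bidders invest, at nearby stages.}
By \eqref{eq:linear} and \eqref{eq:leaf}, stage $\lfloor\mu\rfloor$ pays each leaf at least $H-C-\Lambda d_0^2>0$. Hence no leaf chooses the null investment, and $b\ge\xi$. Now \eqref{eq:spread} gives $d\le\max\{2,\sqrt{10C/\xi}\}\le3R$. Together with Step 1, this shows that all stages in use are within $3R$ of $\mu$. They are therefore within $w$ of each other.

\medskip\noindent\emph{Step 4: the bidder furthest behind wants to advance.}
Let $k$ be the smallest stage used by any bidder, and suppose that $k<K$. Let $i$ be the hub if she uses $k$, and otherwise let $i$ be a leaf who uses $k$. We compare stages $k$ and $k+1$ for bidder $i$.

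Her penalty does not increase. If she is the hub, each $\varphi_j$ changes by $2(k-k_j)\le0$. If she is a leaf, then $k_z\ge k+1$, and $\varphi_i$ changes by $-2(k_z-k-1)\le0$.

The rest of her payoff increases by exactly $1/K$. Suppose first that $k+1=rw$ and that $i$ is the mover of step $r$. Every other bidder $j$ is at a stage in $[k,k+w]$, so her base lottery is $D_j^{r-1}=D_j^r$. Bidder $i$'s loss from the base lotteries thus changes by $\ell_i(D^r)-\ell_i(D^{r-1})$, which cancels the second term of \eqref{eq:F}. In all other cases, her base lottery does not change and that term is $0$.

So stage $k$ is not a best response, which is a contradiction. Hence all bidders are at stage $K$, and the hub's payoff is at most $F_z(K)=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Suppose that there is no potential with the weights $\alpha$, and consider the games of Lemma~\ref{lem:realize}. If the hub chooses stage $0$ and the leaves choose the null investment, the optimal allocation gives net welfare $F_z(0)$. Hence $\OPT\ge F_z(0)\ge\gamma_zL$, by \eqref{eq:linear}.

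By \eqref{eq:standalone}, each of these games has an equilibrium with $\sum_i\E[F_i]\ge\beta\gamma_zL$. A subsequence of these equilibria converges to an equilibrium of the stage game, and the limit satisfies the same inequality. For large $L$, this contradicts Lemma~\ref{lem:key}.
\end{proof}

\subsection{Affine Maximizers Have Good Equilibria}
We say that an affine maximizer \emph{solves} a set $T$ of bidders if $\Phi(v_T)=\max_{o\in O}\sum_{i\in T}\alpha_iv_i(o)$ for all $v$. The affine maximizers in Corollary~\ref{cor:affine} solve every singleton, so the following proposition applies to them with $q=n$.

\begin{proposition}\label{prop:converse}
Suppose that the bidders can be partitioned into $q$ sets, each of which is solved by the affine maximizer $\M$. Then $\beta(\M)\ge\alpha_{\min}/(q\,\alpha_{\max})$.
\end{proposition}
\begin{proof}
We use the standard potential argument \citep{ms,bu}. For a profile of investments, let $\Psi=\E[\Phi(v)]-\sum_i\alpha_ic_i$. A deviation by bidder $i$ changes $\Psi$ by $\alpha_i$ times the change in her payoff. Hence a maximizer of $\Psi$ is a pure equilibrium. At this equilibrium,
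\[
\Psi\le\sum_i\alpha_i\big(\E[v_i(x(v))]-c_i\big)\le\alpha_{\max}\SW.
\]
The first inequality holds because the offsets are nonpositive. The second holds because each term in parentheses is at least the bidder's payoff, which is nonnegative.

Now take optimal investments and an optimal outcome $o^*$ in each state. The numbers $y_i=\E[v_i(o^*)]-c_i$ sum to $\OPT$. So one of the $q$ sets has a subset $T$ on which all $y_i$ are positive and sum to at least $\OPT/q$. Let the bidders in $T$ keep their investments, and let the others choose investments of cost $0$. Then $\Phi(v)\ge\Phi(v_T)\ge\sum_{i\in T}\alpha_iv_i(o^*)$ in every state. Hence $\max\Psi\ge\alpha_{\min}\OPT/q$.
\end{proof}

\section{From Investment Guarantees to Exact Optimization}
\label{sec:exact}
In this section, Assumption~\ref{as:hub} holds. We say that $\M$ \emph{secures} $\beta>0$ if either $\beta(\M)\ge\beta$, or $\M$ is deterministic and $\bind(\M)\ge\beta$. In both cases, Theorem~\ref{thm:potential} provides a potential. Define the \emph{deficit} $\Delta(v)=\sum_i\alpha_i\|v_i\|-\Phi(v)$. It satisfies $\Delta(0)=0$ and
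\begin{equation}\label{eq:deficit}
\Delta(v)=\Delta(0,v_{-i})+\alpha_i\ell_i(v),
\end{equation}
so it is nonnegative. We call a profile $y$ \emph{lossless} if $\Delta(\lambda\circ y)=0$ for all $\lambda\in\R_{\ge0}^n$.

\begin{lemma}[A Large Lossless Coalition]\label{lem:coalition}
Suppose that $\M$ secures $\beta$. For any conflict-free profiles $v^1,\ldots,v^Q$, there is a set $T$ of at least $\beta n$ bidders such that $v_T^1,\ldots,v_T^Q$ are lossless.
\end{lemma}
\begin{proof}
By adding profiles with a single nonzero valuation, we may assume that each bidder has a nonzero valuation somewhere in the list. For small $\varepsilon>0$, we construct a game in which each bidder has the null investment and one other investment, of stand-alone value $\eta>0$. There will be scales $t_h\in(0,1]$ and numbers $\pi_h>0$ such that, as $\varepsilon\to0$:
\begin{itemize}
\item[(i)] $\OPT\ge(n-o(1))\eta$, and $\eta=o(\pi_ht_h)$ for every $h$;
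\item[(ii)] if exactly the bidders in a set $T$ invest, then each profile $t_hv_S^h$ with $S\subseteq T$ occurs with probability at least $\pi_h$.
\end{itemize}

If $\beta(\M)\ge\beta$, let the state be a uniformly random pair $(h,S)$ with $h\in[Q]$ and $S\subseteq[n]$. An investor $i$ receives $v_i^h$ if $i\in S$, and $0$ otherwise. Every realized profile is conflict-free. So (i) and (ii) hold with $t_h=1$, $\pi_h=1/(Q2^n)$ and $\eta=\varepsilon$.

Otherwise $\M$ is deterministic, and we use independent risks. Start with $\eta=1$ and $t_0=1$, and define recursively
\[
\varepsilon_h=\varepsilon/t_{h-1},\qquad\pi_h=\varepsilon_h^n,\qquad t_h=1/(\varepsilon\pi_h).
\]
Each investor $i$ independently draws the index $h$ with probability $\varepsilon_h$, and then receives $t_hv_i^h$. With the remaining probability, which is at least $1/2$, she receives $0$. This gives (ii). The largest index drawn equals $h$ with probability at most $n\varepsilon_h$. In that event, an optimal outcome for $v^h$ falls short of $\sum_i\|v_i\|$ by $O(t_{h-1})$. The expected shortfall is thus $O(\varepsilon)$, which gives (i). Finally, divide $\eta$ and all the scales by $t_Q$, so that $t_h\le1$.

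In both constructions, the cost $\E\|v_i\|-\eta$ is nonnegative for small $\varepsilon$. Take equilibria with $\SW\ge\beta\cdot\OPT$, and pass to a sequence $\varepsilon\to0$ along which bidder $i$'s probability of investing converges to some $\sigma_i$. By \eqref{eq:standalone} and (i), we have $\sum_i\sigma_i\ge\beta n$. Hence $T=\{i:\sigma_i>0\}$ has at least $\beta n$ members.

For $i\in T$, investing is eventually a best response, so her expected loss from investing is at most $\eta$. The probability that the other investors are exactly $T\setminus\{i\}$ has a positive limit. By (ii), we get $\ell_i(t_hv_S^h)=O(\eta/\pi_h)=o(t_h)$ whenever $i\in S\subseteq T$. Applying \eqref{eq:deficit} to one bidder at a time gives
\[
\Delta(t_hv_T^h)=o(t_h).
\]

We claim that $\Delta(v_T^h)=0$. This is immediate if $t_h=1$. In the deterministic case, we raise the valuations in $T$ from $t_hv_i^h$ to $v_i^h$ one at a time, and show that the deficit does not increase. Just before bidder $i$'s turn, her loss is $o(t_h)$ by \eqref{eq:deficit}. Since $O$ is finite, (T1) implies that, for small $\varepsilon$, the chosen outcome maximizes $v_i^h$. Her loss is then equal to her payment. After the increase, she could obtain the same outcome and payment by reporting $t_hv_i^h$. So her loss does not increase, and neither does the deficit. Hence $\Delta(v_T^h)=o(t_h)$. The left side does not depend on $\varepsilon$ and $t_h\le1$, which proves the claim.

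It remains to check that $\Delta(y)=0$ implies that $y$ is lossless. By \eqref{eq:deficit}, we have $\Delta(0,y_{-i})=0$ and $\ell_i(y)=0$. A nonnegative concave function on $[0,\infty)$ that vanishes at $1$ vanishes everywhere. So (T2) gives $\Delta(\lambda_iy_i,y_{-i})=0$ for every $\lambda_i\ge0$. Repeat this for each bidder.
\end{proof}

A randomized mechanism with a potential is not necessarily an affine maximizer. The next lemma shows that it can nevertheless be used to find optimal outcomes.

\begin{lemma}[Finding an Optimal Outcome]\label{lem:extract}
Let $v$ be an integer-valued profile with $\sum_i\|v_i\|\le U$, where $U\ge1$. Suppose that some lossless profile $y$ satisfies $y_i\le v_i$ pointwise and $\sum_i\|y_i\|=W^*(v)$. Let $J\ge12nU$ be an integer, and let $\omega_i$ satisfy $|\alpha_i\omega_i-1|\le1/J$.

Draw $k_0\in[J^2]$ and $r\in[J]^n$ uniformly and independently, and run $\M$ on the profile $((k_0+r_i)\,\omega_iv_i)_i$. With probability at least $2/3$, the outcome is optimal for $v$.
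\end{lemma}
\begin{proof}
For $k\in\mathbb Z_{\ge0}^n$, let $f(k)$ and $x(k)$ be the potential and the allocation at the profile $(k_i\omega_iv_i)_i$. Write $\one_S$ for the indicator vector of $S$, and $\one=\one_{[n]}$. Let $\partial_i(k)=f(k)-f(k-\one_{\{i\}})$. A bidder with multiplier $k_i-1$ could report the multiplier $k_i$. Together with (T3), this gives
\[
0\le\partial_i(k)\le\alpha_i\omega_i\,v_i(x(k))\le(1+1/J)\,v_i(x(k)).
\]
Now let $k=k_0\one+r$, and let $W$ be the expected welfare of the outcome with respect to $v$. We have $f(k)-f(k-\one)=\sum_i\partial_i(k-\one_{[i-1]})$. The distributions of $k$ and $k-\one_{[i-1]}$ are within total variation distance $n/J$, and $\partial_i\le2\|v_i\|$. Hence
\[
\E[f(k)-f(k-\one)]\le W+(2n+1)U/J.
\]
The average over $k_0$ telescopes, so the left side equals $\E[f(J^2\one+r)-f(r)]/J^2$. By (T3), $\Phi$ is monotone in each valuation. Since $y$ is lossless,
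\[
f(J^2\one+r)\ge J^2\sum_i\alpha_i\omega_i\|y_i\|\ge J^2\big(W^*(v)-U/J\big).
\]
Since $\Delta\ge0$, we also have $f(r)\le2JU$. Therefore $W\ge W^*(v)-(2n+4)U/J\ge W^*(v)-1/3$. Every suboptimal outcome loses at least $1$, so Markov's inequality completes the proof.
\end{proof}

In our applications, $\zeta=1$ and $\beta\ge1/n$. The weights then lie in $[1/(32n),32n]$, so each $\omega_i$ can be chosen as a rational number with $O(\log J)$ bits.

\section{Knapsack Auctions}
\label{sec:knapsack}
A \emph{knapsack mechanism} specifies a truthful mechanism for every list of sizes and every capacity. It runs in polynomial time if, on rational inputs, its outcome can be sampled in time polynomial in the length of the input. We begin with the positive result.

\begin{proposition}\label{prop:sqrt}
There is a deterministic polynomial-time knapsack mechanism with $\beta(\M)\ge1/(2\sqrt n+1)$ on every instance.
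\end{proposition}
\begin{proof}
Let $r=\lfloor\sqrt n\rfloor$. For each $k\in[r]$, form a group from the bidders with sizes in $(B/(k+1),B/k]$. A subset of this group is feasible if and only if it has at most $k$ members. Split the remaining bidders into at most $r+1$ groups with at most $r+1$ members each. Each of these groups is feasible.

Run VCG over the range of feasible sets that lie within a single group. This takes polynomial time and solves each of the at most $2r+1$ groups. Proposition~\ref{prop:converse} applies with equal weights.
\end{proof}

\begin{theorem}[Hardness for Knapsack Auctions]\label{thm:knapsack}
Let $\delta>0$. If a polynomial-time knapsack mechanism secures $n^{-1/6+\delta}$ on every instance with sufficiently many bidders, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{theorem}

The difficulty is that the mechanism determines the set $T$ in Lemma~\ref{lem:coalition}. We need sizes for which \emph{every} large set of bidders contains a hard problem. We use two known results.
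\begin{itemize}
\item There is a constant $c$ such that every graph with average degree at least $ct^2$ contains a subdivision of the complete graph $K_t$ \citep{bt,ks}.
\item If some positive integers, each at most $M$, have greatest common divisor $g$, then every multiple of $g$ that is at least $M^2$ is a nonnegative integer combination of them \citep{brauer}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
We may assume $\delta<1/6$. Let $P$ be a large integer.

\paragraph{The instance.}
Consider the complete graph whose vertices are the $q=\Theta(P/\log P)$ primes in $[P,2P]$. The capacity is $B=25P^2$. For each edge $e=\{p,p'\}$, there are $P^4$ bidders of \emph{type} $e$, each of size
\[
s_e=\frac1p+\frac1{p'}.
\]
One more bidder has size $B$ and is the hub. Thus $n=1+P^4\binom q2\le P^6$, and the mechanism secures $\beta=P^{-1+6\delta}\ge1/n$.

Apply Lemma~\ref{lem:coalition} to the indicator profiles of all feasible sets. We obtain a set $T$ of at least $\beta n$ bidders such that every profile supported on a feasible subset of $T$ is lossless. Hence Lemma~\ref{lem:extract} applies to every integer profile $v$ supported on $T$: take $y=v_S$ for an optimal set $S\subseteq T$. It remains to show that optimizing such profiles is hard.

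\paragraph{A subgraph available in $T$.}
Call an edge \emph{rich} if $T$ contains at least $BP$ bidders of that type. Every size is at least $1/P$, so no feasible set has more than $BP$ members. The edges that are not rich account for at most $25P^3\binom q2=o(\beta n)$ members of $T$. So at least $\frac\beta2\binom q2$ edges are rich, and they form a graph of average degree at least $P^{5\delta}$.

Let $g$ be the greatest common divisor of the numbers $p+p'$ over the rich edges $\{p,p'\}$. Choose a set $E_0$ of $O(\log P)$ rich edges that has the same greatest common divisor. This is possible because an edge that lowers the divisor at least halves it.

Delete the endpoints of $E_0$, and take a bipartite subgraph with at least half of the remaining rich edges. It contains a subdivision of $K_{2t}$ for $t=\lceil P^{2\delta}\rceil$. Keeping $t$ branch vertices on the same side, we obtain a subdivision of $K_t$ in which every path has even length. Let $G$ be the union of this subdivision and $E_0$. It has at most $q+t^2+O(\log P)\le P$ edges.

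\paragraph{Arithmetic of the sizes.}
For an integer vector $a$ indexed by the edges of $G$, let $\deg_a(p)=\sum_{e\ni p}a_e$ and
\[
s(a)=\sum_ea_es_e=\sum_p\frac{\deg_a(p)}p.
\]
Let $\mathcal L$ be the group of all numbers $s(a)$, and let $\Pi$ be the product of the vertices of $G$. We need two facts.
\begin{itemize}
\item[(A1)] $s(a)$ is an integer if and only if $\deg_a(p)\equiv0\pmod p$ for every vertex $p$.
\item[(A2)] Every integer in $\mathcal L$ is a multiple of $g$.
\end{itemize}
For (A1), multiply by $\Pi$ and reduce modulo each $p$. For (A2), note that $g$ divides every $\Pi s_e$. Moreover, $g$ is coprime to $\Pi$, since a vertex $p$ does not divide $p+p'$ for an edge $\{p,p'\}$.

Let $B'=s(a^*)$ be the largest element of $\mathcal L$ that is at most $B$. Then $B'>B-1$.

\paragraph{Encoding an exact cover problem.}
Take an instance of the NP-complete problem \textsc{Exact Cover by 3-Sets}, with fewer than $t$ elements and triples in total. Suppose that element $j$ lies in $d_j\ge1$ triples. Assign distinct branch vertices to the elements and the triples, and reserve one more branch vertex $p^\circ$. We define an upper bound $\mu_e$ for each edge of $G$.
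\begin{itemize}
\item The path from a triple to one of its elements is an \emph{incidence path}. Its edges have $\mu_e=1$.
\item For a triple with vertex $p$, let $p,p',p''$ be the first three vertices on the path to $p^\circ$. The edge $\{p,p'\}$ has $\mu_e=p-3$, and the edge $\{p',p''\}$ has $\mu_e=p'p''-1$.
\item The edges of $E_0$ have $\mu_e=\infty$. All other edges have $\mu_e=0$.
\end{itemize}
Let $r(p)=1$ at the interior vertices of incidence paths, $r(p)=d_j-1$ at the vertex of element $j$, and $r(p)=0$ elsewhere. We compute a vector $f$ with $0\le f_{\{p,p'\}}<pp'$ and
\[
\deg_f(p)\equiv\deg_{a^*}(p)-r(p)\pmod p\qquad\text{for every vertex $p$ of $G$.}
\]
To do so, assign each vertex to one incident edge. By the Chinese remainder theorem, we can give each edge the required residue at the endpoints assigned to it, and residue $0$ at its other endpoints.

We claim that \emph{an exact cover exists if and only if some integer vector $a$ with $0\le a\le\mu$ satisfies $s(f+a)=B'$.}

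Suppose that $a$ is such a vector. By (A1), $\deg_a(p)\equiv r(p)\pmod p$ at every vertex. So the entries of $a$ alternate between $0$ and $1$ along each incidence path. The path has even length, so its first and last entries differ. At the vertex $p$ of a triple, the upper bounds sum to $p$. Hence $\deg_a(p)\in\{0,p\}$, and the three incidence paths all start with $1$ or all start with $0$. Select the triple in the first case. The degree at element $j$ is then the number of unselected triples that contain $j$. It is congruent to $d_j-1$ and at most $d_j<P$, so it equals $d_j-1$. The selected triples form an exact cover.

Conversely, suppose that an exact cover is given. Let $a$ alternate along each incidence path, starting with $1$ exactly at the selected triples. On the edge $\{p,p'\}$ of a triple, put $p-3$ if the triple is selected, and $0$ otherwise. On $\{p',p''\}$, put the number that is congruent to $-a_{\{p,p'\}}$ modulo $p'$ and to $0$ modulo $p''$. Put $0$ on all other edges. Then $\deg_a(p)\equiv r(p)\pmod p$ at every vertex. By (A1) and (A2), $B'-s(f+a)$ is a multiple of $g$.

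Each edge contributes at most $2(p+p')\le8P$ to $s(f+a)$. Hence $B'-s(f+a)\ge25P^2-1-8P^2\ge(4P)^2$. This difference is therefore a nonnegative integer combination of the numbers $p+p'$ with $\{p,p'\}\in E_0$. Increasing $a_{\{p,p'\}}$ by $pp'$ increases $s(f+a)$ by $p+p'$, so we can reach $B'$ exactly. This proves the claim.

\paragraph{The bids.}
For each edge $e$ of $G$, give the value $\Pi(s_e+1)$ to $f_e$ bidders of type $e$ in $T$. Give the value $\Pi s_e$ to $\min\{\mu_e,BP-f_e\}$ further bidders of that type in $T$. All other values are $0$.

In a feasible set, the total size of the bidders with positive value lies in $\mathcal L$, so it is at most $B'$. The welfare is therefore at most $\Pi(B'+\sum_ef_e)$. Equality holds exactly when this size is $B'$ and all bidders of the first kind are served. By the claim, the optimal welfare equals this bound if and only if an exact cover exists.

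We now apply Lemma~\ref{lem:extract} with $U=2n\Pi$, and with $J$ the smallest admissible power of two. The set $T$, the graph $G$, the number $B'$, the residues of $\deg_{a^*}$ and the numbers $\omega_i$ depend only on $P$. They have polynomial length, so we can supply them as advice. Since $P$ is polynomial in $t$, we obtain a randomized polynomial-time algorithm with advice for an NP-complete problem. After amplification, its random bits can be fixed as further advice \citep{adleman}. Hence $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{proof}

\section{Combinatorial Auctions}
\label{sec:ca}
We now consider submodular bidders, each of whom knows only her own valuation. A protocol implements $\M$ if, possibly using public randomness, it outputs an outcome with distribution $x(v)$. Here the lower bound is unconditional and tight.

\begin{theorem}[Optimality of Selling the Grand Bundle]\label{thm:ca}
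Consider a submodular combinatorial auction with $n\ge2$ bidders and $m\ge2$ items. The second-price auction for the grand bundle has $\beta(\M)\ge1/n$. If $\M$ secures any $\beta>1/n$, then every protocol that implements $\M$ communicates $\Omega(2^m/\sqrt m)$ bits in the worst case, even if all bundle values are rational numbers with $O(\log(nm))$ bits.
\end{theorem}
\begin{proof}
The grand-bundle auction is an affine maximizer with equal weights that solves every singleton. So the first statement follows from Proposition~\ref{prop:converse}.

For the second statement, we may assume that $m$ is even. List all profiles in which two bidders have additive valuations, with value $2$ per item on complementary halves of the items, and all other valuations are $0$. These profiles are conflict-free. Since $\beta n>1$, Lemma~\ref{lem:coalition} gives two bidders $i$ and $j$ for whom all such profiles are lossless.

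We use the valuations of \citet{ns}. For a family $X$ of sets of $m/2$ items, let
\[
v_X(S)=\begin{cases}
m-1&\text{if $|S|=m/2$ and $S\notin X$,}\\
\min\{2|S|,m\}&\text{otherwise.}
\end{cases}
\]
The marginal value of an item is $2$ at sets of size below $m/2-1$. It is $1$ or $2$ at size $m/2-1$, it is $0$ or $1$ at size $m/2$, and it is $0$ at larger sizes. So $v_X$ is monotone and submodular.

Give $v_X$ to bidder $i$, $v_Y$ to bidder $j$, and $0$ to the others. The welfare is at most $2m$. This bound is attained if and only if some $S\in X$ has its complement in $Y$. In that case, the two additive valuations on $S$ and its complement lie below $v_X$ and $v_Y$. They can serve as $y$ in Lemma~\ref{lem:extract}, with $U=2m$ and $J=24nm$. One run of $\M$ then finds an allocation of welfare $2m$ with probability at least $2/3$, and the two bidders can verify this with two more bits.

This is a randomized protocol for set disjointness on a universe of size $\binom m{m/2}$. Such a protocol needs $\Omega\big(\binom m{m/2}\big)=\Omega(2^m/\sqrt m)$ bits \citep{kalsch,razborov}.
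\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}
With one investor, a nearly optimal allocation rule can be designed to give nearly optimal investment incentives. We have shown that this fails when several bidders make risky investments. In environments with a hub, any positive guarantee requires a potential, and a guarantee of $\beta$ requires exact optimization for a $\beta$ fraction of the bidders. As a result, tractable truthful mechanisms lose a polynomial factor in knapsack auctions, and they cannot improve on selling the grand bundle to submodular bidders.

Several questions remain. The optimal exponent for knapsack auctions lies between $1/6$ and $1/2$. Our lower bounds for randomized mechanisms use a common shock, although the characterization does not, and we do not know whether independent risks suffice for them.

Our bad games also have long menus, rare and very high values, and costs that are close to the expected returns. It would be useful to know how the guarantee of an approximation mechanism improves when these features are bounded.

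\newpage
\appendix
\section{Deferred Proofs from Sect.~\ref{sec:char}}

\subsection{Proof of Lemma~\ref{lem:realize}}
\label{app:realize}

\paragraph{Choosing the scales.}
A \emph{context} for a leaf $i$ is a profile $y$ of valuations for the bidders other than $i$ and $z$, each of which is $0$ or occurs in the cycle. There are finitely many contexts. By Lemma~\ref{lem:duel} and compactness, there is a sequence of scales $t\to\infty$ with the following property. For every leaf $i$ and context $y$, the expected losses of $i$ and $z$ under $(G_i(t),G_i'(t),y)$, divided by $t$, converge to limits in $[\xi,\Lambda]$.

For a pure profile $\ba$, let $A_i(\ba)$ and $A_i'(\ba)$ be the averages of these limits when $y$ is drawn from the base lotteries. They do not depend on the choices of $i$ and $z$, so they define a stage game.

A \emph{channel} is a triple consisting of a leaf $i$, a stage $k_z$ of the hub, and a stage $k_i$ of that leaf. Number the channels $1,\ldots,Q$, and give channel $h$ the weight $\phi_h=(k_z-k_i)(k_z-k_i-1)$. For small $\varepsilon>0$, let $t_0=1$ and choose $t_1,\ldots,t_Q$ from the sequence above so that $t_{h-1}\le\varepsilon t_h$. Below, $\varepsilon\to0$ while all other parameters, including $L$, are fixed.

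\paragraph{The investments.}
Consider a bidder at stage $k$. For each channel $h$ in which she appears with this stage, she \emph{fires} $h$ with probability $\sqrt{\phi_h/t_h}$. These events are mutually exclusive, and their total probability is $o(1)$. If the channel she fires belongs to leaf $i$, she draws her valuation from $G_i(t_h)$ if she is that leaf, and from $G_i'(t_h)$ if she is the hub. If she fires no channel, she draws from her base lottery. Different bidders draw independently.

The cost of stage $k$ for bidder $j$ is $\E\|v_j\|-F_j(k)$. Since $K\ge2$, every stage of every bidder appears in a channel of positive weight. Hence $\E\|v_j\|\to\infty$, and the cost is nonnegative for small $\varepsilon$.

\paragraph{Convergence of the payoffs.}
Fix a pure profile $\ba$. The stand-alone values are as prescribed, so it remains to compute the expected losses. With probability $1-o(1)$, no channel is fired. This event contributes $\ell_j(D(\ba))+o(1)$ to the expected loss of each bidder $j$.

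Otherwise, let $h$ be the largest channel fired. Let $h'$ be the largest channel below $h$ that is fired, with $h'=0$ if there is none. There are three cases.
\begin{enumerate}
\item \emph{Exactly one bidder fires $h$.} This has probability $O((t_ht_{h'})^{-1/2})$. All other valuations have norm $O(t_{h'})$. So every loss is $O(t_{h'})$, by Lemma~\ref{lem:loss} for the bidder who fires $h$ and by (T1) for the others. The contribution is $O(\sqrt{t_{h'}/t_h})=o(1)$.

\item \emph{Two bidders fire $h$, and $h'>0$.} This has probability $O(t_h^{-1}t_{h'}^{-1/2})$, and every loss is $O(t_h)$. The contribution is $o(1)$.

\item \emph{Two bidders fire $h$, and $h'=0$.} Then $h$ is the channel of some leaf $i$ and of the stages that $z$ and $i$ choose in $\ba$, so $\phi_h=\varphi_i(\ba)$. The event has probability $(1-o(1))\varphi_i(\ba)/t_h$. Conditional on it, the other bidders draw from their base lotteries, and their losses are $O(1)$. The conditional expected losses of $i$ and $z$ are $(A_i(\ba)+o(1))t_h$ and $(A_i'(\ba)+o(1))t_h$.
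\end{enumerate}
In the limit, the third case contributes $A_i(\ba)\varphi_i(\ba)$ to the loss of each leaf $i$, and $\sum_{i\ne z}A_i'(\ba)\varphi_i(\ba)$ to the loss of the hub. These are the penalties of the stage game. \qed

\subsection{Proof of Corollary~\ref{cor:affine}}
\label{app:affine}
A deterministic truthful mechanism in a binary environment has $u_i(v)=(v_i-\tau)_+$ for a threshold $\tau\in[0,\infty]$ that depends on $v_{-i}$ \citep{myerson}. Call $f:\R_{\ge0}^n\to\R$ a \emph{threshold function} if, for all $i$ and $v_{-i}$, there is $\tau\in[0,\infty]$ with
\[
f(v_i,v_{-i})=f(0,v_{-i})+\alpha_i(v_i-\tau)_+\qquad\text{for all }v_i\ge0.
\]
The potential from Theorem~\ref{thm:potential} is a threshold function.

We show by induction on $n$ that every threshold function has the form $\max_{S\subseteq[n]}(\sum_{i\in S}\alpha_iv_i+\kappa_S)$, with $\kappa_S\in\R\cup\{-\infty\}$. The case $n=0$ is trivial. For the inductive step, let
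\[
\bar f(v_{-n})=\lim_{s\to\infty}\big(f(s,v_{-n})-\alpha_ns\big)\in\R\cup\{-\infty\}.
\]
Then $f(v)=\max\{f(0,v_{-n}),\ \alpha_nv_n+\bar f(v_{-n})\}$. For each $s$, the function $f(s,\cdot)-\alpha_ns$ is a threshold function of $n-1$ variables. These functions share a Lipschitz constant, so $\bar f$ is either identically $-\infty$ or finite everywhere. In the second case, $\bar f$ is a threshold function, because along each coordinate line the thresholds have a convergent subsequence in $[0,\infty]$. Applying the induction hypothesis to $f(0,\cdot)$, and to $\bar f$ if it is finite, gives the required form.

Write $\Phi$ in this form. Outside a finite union of hyperplanes, all values are positive and the maximizing set $S$ is unique. At such a profile, $\partial u_i/\partial v_i$ equals $1$ for $i\in S$ and $0$ for $i\notin S$. So $\M$ serves exactly $S$, and in particular $S$ is feasible. Let $\mathcal R$ be the family of sets that arise in this way. By continuity, \eqref{eq:affine} holds with this range at every profile, and $\Phi(0)=0$ shows that the largest offset is $0$.

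Finally, Lemma~\ref{lem:loss} gives $\Phi(v_{\{i\}})=\alpha_iv_i$ for all $v_i>0$. Hence some set in $\mathcal R$ contains $i$ and has offset $0$. \qed

\end{document}
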